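\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=red, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,liminf}
\DeclareMathOperator*{\esslimsup}{ess\,limsup}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\eps}{\varepsilon}

\title[Brelot's theorem for nonlocal operators]{Brelot's resolutivity theorem for nonlocal operators with Orlicz growth}
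\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem with discontinuous data for nonlinear nonlocal operators with Orlicz growth and measurable kernels. In an arbitrary bounded open set, we show that the comparison principle needs a boundary inequality only at quasi-every boundary point where the set has Lebesgue density one. If these points have capacity zero, as in every Lipschitz domain, then a bounded datum is resolutive if and only if it is Lebesgue measurable, and every bounded harmonic function is the Perron solution of its exterior values. This is a nonlinear version of Brelot's theorem, and it is new for the fractional $p$-Laplacian. The density condition is sharp. The main tool is a growth lemma for the difference of two solutions, which also gives a weak Harnack inequality for such differences.
\end{abstract}

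\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A basic task of any potential theory is to decide for which data the Dirichlet problem can be solved. The Perron method assigns an upper and a lower solution to every datum, and the datum is called resolutive when the two agree. For the Laplacian, Brelot~\cite{Bre39} proved that the resolutive functions are exactly those that are integrable with respect to harmonic measure. For the $p$-Laplacian with $p \neq 2$, no measure can play this role. Wolff~\cite{Wol07} and Lewis~\cite{Lew88} showed that Fatou's theorem fails, and Llorente--Manfredi--Wu~\cite{LMW05} covered the boundary of a half-plane by finitely many sets of $p$-harmonic measure zero. We refer to Peres--Sheffield~\cite[Question~6.1]{PS08} and Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBS18} for the resolutivity problem in that setting.

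In nonlocal nonlinear potential theory, the Perron method is due to Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17} and Lindgren--Lindqvist~\cite{LL17}. Kim--Lee~\cite{KL23} built the underlying theory of superharmonic functions for Orlicz growth. Boundary regularity is by now well understood, see Kim--Lee--Lee~\cite{KLL} and Bj\"orn--Bj\"orn--Kim~\cite{BBK,BBK26}, but much less is known about resolutivity. The best result that we know is \cite[Theorem~1.4]{BBK}, which concerns $p$-growth. It says that a bounded measurable datum is resolutive if it is continuous at \emph{every} boundary point, and that it stays so after a change on a set of capacity zero. As is pointed out there, the analogue of Brelot's theorem for the fractional Laplacian in Bliedtner--Hansen~\cite{BH86} depends on linearity. In this paper we prove Brelot's theorem for bounded data without linearity.

We consider the operator
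\begin{equation*}
\LL u(x) = 2\,\mathrm{p.v.} \int_{\Rn} g(D^su) \frac{k(x,y)}{|x-y|^{n+s}} \dd y, \qquad D^su = \frac{u(x)-u(y)}{|x-y|^s},
\end{equation*}
where $n\geq1$, $s \in (0,1)$, and $k$ is measurable and symmetric with $\Lambda^{-1} \leq k \leq \Lambda$. The function $g:\R\to\R$ is odd and positive on $(0,\infty)$, and for some $1<p\leq q<\infty$,
\begin{equation}\label{eq-pq}
t^{1-p}g(t) \text{ is non-decreasing and } t^{1-q}g(t) \text{ is non-increasing on } (0,\infty).
\end{equation}
We put $G(t)=\int_0^t g$. The second condition in \eqref{eq-pq} is also used in \cite{KL23}, whereas the first is assumed there only in the integrated form $pG(t) \leq tg(t)$. Examples are $t^{p-1}$, $t^{p-1}+t^{q-1}$, and $t^{p-1}\log(e+t)$.

Throughout the paper, $\Omega \subset \Rn$ is a non-empty bounded open set, and a function is called bounded if it is bounded on its whole domain of definition. Superharmonic functions and sets of capacity zero are recalled in Section~\ref{sec-prelim}. The following definition is taken from \cite{BBK}.

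\begin{definition}
Let $f:\Omega^c \to \R$ be bounded. The \emph{upper class} of $f$ consists of the superharmonic functions $v$ in $\Omega$ that are bounded from below and satisfy
\begin{equation*}
v \geq f \text{ in } \Omega^c \quad\text{and}\quad \liminf_{\Omega \ni x \to \xi} v(x) \geq f(\xi) \text{ for every } \xi \in \partial\Omega.
\end{equation*}
The \emph{upper Perron solution} $\uP f$ is the pointwise infimum of this class, and the \emph{lower Perron solution} is $\lP f=-\uP(-f)$. If they agree in $\Omega$, then $f$ is \emph{resolutive} and we write $Pf$ for their common value.
\end{definition}

Our results are expressed through the set of boundary points at which $\Omega$ has density one,
\begin{equation*}
\partial_1\Omega = \left\{ \xi \in \partial\Omega : \lim_{r \to 0} \frac{|B_r(\xi) \setminus \Omega|}{|B_r(\xi)|} = 0 \right\}.
\end{equation*}
It is empty for Lipschitz domains and for domains with exterior corkscrews. No uniformity in $\xi$ or $r$ is required of the other boundary points, and $\partial\Omega$ may have positive measure. The comparison principle of \cite[Theorem~16]{KKP17} assumes an inequality at every point of $\partial\Omega$. Our first main result removes this assumption outside $\partial_1\Omega$.

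\begin{theorem}[Comparison principle]\label{thm-comparison}
Let $u$ be subharmonic in $\Omega$ and bounded from above, and let $v$ be superharmonic in $\Omega$ and bounded from below. Suppose that $u \leq v$ a.e.\ in $\Omega^c$ and
\begin{equation*}
\limsup_{\Omega \ni x \to \xi}\, (u(x)-v(x)) \leq 0 \quad\text{for quasi-every } \xi \in \partial_1\Omega.
\end{equation*}
Then $u \leq v$ in $\Omega$.
\end{theorem}

The second main result characterizes resolutivity.

\begin{theorem}[Resolutivity]\label{thm-resolutive}
Let $f:\Omega^c \to \R$ be bounded and continuous at quasi-every point of $\partial_1\Omega$. Then $f$ is resolutive if and only if it is Lebesgue measurable. In this case $Pf$ is harmonic in $\Omega$.
\end{theorem}

If $\partial_1\Omega$ is negligible, we obtain the same theory for bounded data as in the linear case.

\begin{corollary}[Brelot's theorem]\label{cor-Brelot}
Suppose that $\partial_1\Omega$ has capacity zero.
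\begin{enumerate}[(i)]
\item A bounded function on $\Omega^c$ is resolutive if and only if it is Lebesgue measurable.
\item For $f \in L^\infty(\Omega^c)$, the function $Pf$ is the only bounded harmonic function in $\Omega$ that equals $f$ a.e.\ in $\Omega^c$. Thus $P$ is an order-preserving bijection from $L^\infty(\Omega^c)$ onto the bounded harmonic functions.
\item If $f_j \to f$ boundedly and a.e.\ in $\Omega^c$, then $Pf_j \to Pf$ locally uniformly in $\Omega$.
\item For $E \subset \Omega^c$, the harmonic measure $\uP\chi_E$ vanishes in $\Omega$ if and only if $|E|=0$.
\end{enumerate}
\end{corollary}

Parts (ii) and (iv) contrast with the local results of \cite{Wol07,Lew88,LMW05}. In particular, the null sets of the nonlinear harmonic measure are closed under countable unions. For symmetric stable processes, conditions of volume type under which the boundary has harmonic measure zero were studied by Wu~\cite{Wu02}; see also Bogdan--Kulczycki--Kwa\'snicki~\cite{BKK08}, and Colombo--Fern\'andez-Real--Ros-Oton~\cite{CFR26} for the linear theory in Lipschitz domains.

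The set $\partial_1\Omega$ cannot be made smaller by prescribing a rate of decay for the density.

\begin{theorem}[Sharpness]\label{thm-sharp}
Let $\delta:(0,\infty) \to (0,\infty)$ be non-decreasing with $\delta(0+)=0$. There is a bounded open set $\Omega$ with $|\partial\Omega|=0$ and the following properties.
\begin{enumerate}[(i)]
\item For each $\xi \in \partial\Omega$, we have $|B_r(\xi)\setminus\Omega| \geq \delta(r)|B_r(\xi)|$ for all small $r$.
\item There is a bounded harmonic function in $\Omega$ that vanishes a.e.\ in $\Omega^c$ but not in $\Omega$.
\item If $sq<n$, then the characteristic function of some subset of $\partial\Omega$ is not resolutive, although it is Lebesgue measurable.
\end{enumerate}
\end{theorem}

The obstacle to Theorem~\ref{thm-comparison} is that $u-v$ satisfies a linear equation whose kernel depends on $u$ and $v$. This kernel may vanish or blow up, and $u$ and $v$ may have infinite energy near $\partial\Omega$. We prove local estimates for $u-v$ whose constants depend on $u$ and $v$ only through their size. One consequence is the following inequality, which is of independent interest. We set
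\begin{equation*}
\beta=\max\{1,q-1\}, \qquad \gamma_0=\min\{1,p-1\}, \qquad J(r)=G(r^{-s})r^{-n}.
\end{equation*}

\begin{theorem}[Weak Harnack inequality for differences]\label{thm-WHI}
Let $0<\gamma<\gamma_0$. Let $u$ be a subsolution and $v$ a supersolution in $B_{2R}=B_{2R}(x_0)$. If $|u|,|v| \leq 1$ in $\Rn$ and $u \leq v$ in $B_R$, then
\begin{equation*}
\int_{\Rn} (v-u)_+^\beta \dd\sigma_R \leq C \Big( \essinf_{B_{R/2}}\, (v-u) \Big)^\gamma + C \int_{\Rn} (v-u)_-^\gamma \dd\sigma_R,
\end{equation*}
where $\mathrm{d}\sigma_R = G(R^{-s})^{-1} J(R+|y-x_0|) \dd y$ and $C=C(n,s,p,q,\Lambda,\gamma)$.
\end{theorem}

Qualitative strong comparison principles for the fractional $p$-Laplacian are proved in \cite{Jar18,BRS26,YZ26,SCP26}. Theorem~\ref{thm-WHI} is a scale-invariant quantitative form of this principle, and it allows measurable kernels. We do not know whether it holds with $\gamma=\gamma_0$. We also do not treat unbounded data.

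Let us describe the proof and its sources. We test the inequality for $u-v$ together with the inequality for $v$. The second test produces an energy term that absorbs every occurrence of the unknown kernel in the error terms. This is related to the classical use of a convex change of unknown in uniqueness proofs, as in Barles--Murat~\cite{BM95}. The iteration that follows uses the good nonlocal term of Caffarelli--Chan--Vasseur~\cite{CCV11} and Cozzi~\cite{Coz17}, and a set inequality in the manner of Savin--Valdinoci~\cite{SV14}. It shows that the data can be lowered slightly in a ball centered on $\partial\Omega$, at the price of a small source term, without lowering the solution away from that ball. This can be viewed as a nonlinear substitute for the comparison of exit probabilities with exit times in \cite{BKK08}. We repeat the operation for one ball after another. A covering lemma selects the balls so that the data are lowered by a fixed amount near the boundary, away from $\partial_1\Omega$, while the sum of the sources is paid for by the interaction with $\Omega^c$.

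Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-local} contains the local estimates and the proof of Theorem~\ref{thm-WHI}. Theorem~\ref{thm-comparison} is proved in Section~\ref{sec-comparison}, Theorem~\ref{thm-resolutive} and Corollary~\ref{cor-Brelot} in Section~\ref{sec-Perron}, and Theorem~\ref{thm-sharp} in Section~\ref{sec-sharp}. Two algebraic lemmas are proved in Appendix~\ref{sec-appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix $\gamma \in (0,\gamma_0)$. Unless stated otherwise, positive constants $c$ and $C$ depend only on $n$, $s$, $p$, $q$, $\Lambda$, and $\gamma$. For a ball $B=B_r(\xi)$ we write $\lambda B=B_{\lambda r}(\xi)$, and $\mathrm{d}\nu=|x-y|^{-n}\dd y\dd x$.

\subsection{Growth function}

By \eqref{eq-pq}, $pG(t) \leq tg(t) \leq qG(t)$, and $\lambda^pG(t) \leq G(\lambda t) \leq \lambda^qG(t)$ for $\lambda \geq 1$. Hence $J$ is decreasing, $J(r) \leq CJ(2r)$, and
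\begin{equation}\label{eq-J}
J(r) \sim \frac{g(r^{-s})}{r^{n+s}}, \qquad \int_{|y|>r} J(|y|) \dd y \sim G(r^{-s}), \qquad \sum_{i=0}^\infty J(2^ir) \leq CJ(r).
\end{equation}
Dividing the unknown by $M>0$ replaces $g$ by $g(M\,\cdot)$, which satisfies \eqref{eq-pq} with the same $p$ and $q$. We may therefore normalize the size of bounded functions freely.

\subsection{Function spaces}

Let $D$ be open. The space $W^{s,G}(D)$ consists of the functions $u$ for which $\int_D G(|u|)\dd x$ and $\iint_{D\times D} G(|D^su|)\dd\nu$ are finite. The space $V(D)=V^{s,G}(D)$ is defined in the same way for functions on $\Rn$, with $D \times \Rn$ in place of $D\times D$. Both carry their Luxemburg norms. We write $V_0(D)$ for the closure of $C_c^\infty(D)$ in $V(D)$, and $\|\cdot\|$ for the norm of $W^{s,G}(\Rn)$. Elements of $V_0(D)$ vanish a.e.\ outside $D$, and $\|\cdot\|$ is an equivalent norm on $V_0(D)$.

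For bounded $D$, we use the following standard facts without comment. Bounded functions in $V(D)$ form an algebra and a lattice. A bounded function in $W^{s,G}_{\mathrm{loc}}(\Omega)$ lies in $V(D)$ if $D \Subset \Omega$. A function $\varphi \in V(D)$ lies in $V_0(D)$ if it vanishes outside a compact subset of $D$, or if $0 \leq \varphi \leq \varphi_0$ for some $\varphi_0 \in V_0(D)$.

A set has \emph{capacity zero} if there are nonnegative functions $\psi$ with $\|\psi\|$ arbitrarily small and $\psi \geq 1$ in a neighborhood of the set. A countable union of such sets has capacity zero. A property holds \emph{quasi-everywhere} if it holds outside a set of capacity zero.

\subsection{Supersolutions and superharmonic functions}

Put
\begin{equation*}
\EE(u,\varphi)=\iint_{\Rn\times\Rn} g(D^su)\, D^s\varphi\; k \dd\nu.
\end{equation*}
Inequalities such as $\LL u \leq \LL v-f$ in $D$ mean that $\EE(u,\varphi) \leq \EE(v,\varphi)-\int f\varphi\dd x$ for all $0 \leq \varphi \in C_c^\infty(D)$. If $D$ is bounded, $u,v \in V(D)$, and $f$ is bounded, this extends to all $0\leq \varphi \in V_0(D)$. A bounded function $v \in W^{s,G}_{\mathrm{loc}}(D)$ is a \emph{supersolution} in $D$ if $\LL v \geq 0$ there. Subsolutions and solutions are defined accordingly. A solution that is continuous in $D$ is called \emph{harmonic}.

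Following \cite{KKP17,KL23}, a measurable function $v:\Rn \to (-\infty,\infty]$ that is bounded from below and finite a.e.\ is \emph{superharmonic} in $\Omega$ if it is lower semicontinuous in $\Omega$ and has the following property. Whenever $D \Subset \Omega$ is open and $h \in C(\overline D)$ is a solution in $D$, bounded from above, with $h \leq v$ on $\partial D$ and a.e.\ outside $D$, we have $h \leq v$ in $D$. A function $u$ is \emph{subharmonic} if $-u$ is superharmonic. The minimum of a superharmonic function and a constant is superharmonic.

We need the following known facts. In (F3) and (F4), $D$ is bounded and open.

\begin{enumerate}[(F1)]
\item Bounded solutions have locally H\"older continuous representatives, with estimates that depend on the solution only through its supremum norm \cite{BKO23,CKW22}.

\item A bounded superharmonic function $v$ is a supersolution, and $v(x)=\essliminf_{y\to x}v(y)$ at every $x\in\Omega$. Every supersolution has a representative that is superharmonic \cite[Theorems~5.1, 6.1, and~6.5]{KL23}.

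\item For $\vartheta \in V(D)$ and $f \in L^\infty(D)$, there is a unique $u \in \vartheta+V_0(D)$ with $\LL u=f$ in $D$ \cite[Section~2]{KLL}. If $u,v \in V(D)$, $\LL u \leq \LL v$ in $D$, and $(u-v)_+ \in V_0(D)$, then $u \leq v$ a.e., as one sees by testing with $(u-v)_+$.

\item If $\mathcal{K}=\{u \in \vartheta+V_0(D) : u \geq \Psi \text{ a.e.\ in } D\}$ is non-empty, then there is a unique $U \in \mathcal{K}$ with $\EE(U,u-U) \geq 0$ for all $u \in \mathcal{K}$. This solution of the obstacle problem is a supersolution in $D$, and it is a solution in any open subset where $\Psi=-\infty$ \cite[Theorem~4.9 and Corollary~4.10]{KL23}. If $W \in V(D)$ is a supersolution with $W \geq \Psi$ and $(\vartheta-W)_+ \in V_0(D)$, then $U \leq W$ a.e., because $\min\{U,W\} \in \mathcal{K}$.

\item If uniformly bounded supersolutions $u_j$ in an open set $O$ converge a.e.\ in $\Rn$, then the limit is a supersolution; cf.\ \cite[Theorem~5.6]{KL23}. Monotonicity is not needed. Indeed, the local energies are bounded by \cite[Lemma~5.3]{KL23}, so $g(D^su_j)$ converges weakly on compact subsets of $O\times O$, and the rest of $\EE(u_j,\varphi)$ converges by dominated convergence. For the part of $\EE(u_j,\varphi)$ over $O\times O$, convergence a.e.\ in $O$ is enough.
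\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local estimates for differences}\label{sec-local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Lemmas~\ref{lem-Caccio}--\ref{lem-dead-core}, $D$ is a bounded open set, $u,v \in V(D)$, and $f \geq 0$ is bounded. We assume that
\begin{equation}\label{eq-standing}
|u|,|v| \leq 1 \text{ in } \Rn, \qquad \LL v \geq 0 \text{ in } D, \qquad \LL u \leq \LL v-f \text{ in } D.
\end{equation}
We write $w=u-v$ and define the \emph{absorption}
\begin{equation*}
A(x)=f(x)+\int_{\Rn} w_-(y)^\beta J(|x-y|) \dd y.
\end{equation*}
A function $\eta \in V(D)$ with $0 \leq \eta \leq 1$ is called \emph{admissible} if $w_+\eta \in V_0(D)$. A ball $B$ is called admissible if every Lipschitz function $\eta$ with compact support in $B$ and $0\leq\eta\leq1$ is admissible. Such a ball need not lie in $D$.

\subsection{Caccioppoli estimate}

Neither $D^su$ nor $D^sv$ appears on the right-hand side of the following estimate. Moreover, $z$ has degree $1+\gamma_0$ there, but only degree one in the absorption term.

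\begin{lemma}\label{lem-Caccio}
Let $\eta$ be admissible and let $S \supset \{\eta>0\}$ be measurable. For $l \geq 0$, put $z=(w-l)_+$, $Z=z(x)\vee z(y)$, and $N=\eta(x)\vee\eta(y)$. Then
\begin{align*}
&\int Az\eta^q \dd x + \iint_{S\times S} Z^2N^q\, G(|D^sz|) \dd\nu \\
&\leq C\iint_{S\times S} Z^{1+\gamma_0} G(|D^s\eta|) \dd\nu + C\int_S z(x)\eta^q(x) \int_{S^c} (z(x)+z(y))^{\gamma_0} J(|x-y|) \dd y \dd x.
\end{align*}
\end{lemma}

\begin{proof}
The functions $\varphi_1=z\eta^q$ and $\varphi_2=z^2(1-v)\eta^q$ are nonnegative and lie in $V_0(D)$. Let $\kappa$ be the constant of Lemma~\ref{lem-ineq2}, and write $a=D^su$, $b=D^sv$, $t=D^sz$, and $\rho=|x-y|^s$. By \eqref{eq-standing},
\begin{equation}\label{eq-tested}
\int f\varphi_1 \dd x + \iint (I_1+I_2)\,k \dd\nu \leq 0,
\end{equation}
where
\begin{equation*}
I_1=(g(a)-g(b+t))D^s\varphi_1, \qquad I_2=(g(b+t)-g(b))D^s\varphi_1-\kappa g(b)D^s\varphi_2.
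\end{equation*}
Both expressions are symmetric in $x$ and $y$.

If $z(x)$ and $z(y)$ are both positive, then $a=b+t$. If both vanish, then $D^s\varphi_1=0$. In either case $I_1=0$. If $z(x)>0=z(y)$, then $a-(b+t)=(l-w(y))/\rho \geq w_-(y)/\rho$, and Lemma~\ref{lem-ineq1} gives
\begin{equation*}
I_1 \geq c\,\varphi_1(x)\, w_-(y)^\beta g(1/\rho)/\rho.
\end{equation*}
By \eqref{eq-J}, the terms of \eqref{eq-tested} with $f$ and $I_1$ are together at least $c\int A\varphi_1\dd x$.

On $S\times S$ we bound $I_2$ from below by Lemma~\ref{lem-ineq2}. On $S^c \times S^c$ we have $I_2=0$. If $x \in S$ and $y \notin S$, then Lemma~\ref{lem-ineq1} and $z \leq 2$ give
\begin{equation*}
I_2=\big[g(b+t)-g(b)-\kappa g(b)z(x)(1-v(x))\big]\frac{\varphi_1(x)}{\rho} \geq -C(z(x)+z(y))^{\gamma_0}\varphi_1(x)\frac{g(1/\rho)}{\rho}.
\end{equation*}
Inserting these bounds in \eqref{eq-tested} proves the lemma.
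\end{proof}

\subsection{Growth lemma}

\begin{lemma}\label{lem-growth}
There is a constant $C_0$ with the following property. Let $B=B_r(x_1)$ be admissible and let $0<h\leq1$. If $w \leq h$ a.e.\ in $B$ and
\begin{equation}\label{eq-absorption}
A \geq C_0 \left( h^\gamma G(r^{-s}) + \int_{B^c} w_+(y)^\gamma J(|y-x_1|) \dd y \right) \quad\text{a.e.\ in } B,
\end{equation}
then $w \leq h/2$ a.e.\ in $\frac12B$.
\end{lemma}

\begin{proof}
For $j \geq 0$, let
\begin{equation*}
B^j=\big(\tfrac12+2^{-j-2}\big)B, \quad l_j=(1-2^{-j})\frac h2, \quad E_j=B^j\cap\{w>l_j\}, \quad Y_j=\frac{|E_j|}{r^n}.
\end{equation*}
Choose a cut-off function $\eta$ with $\eta=1$ on $B^{j+1}$ and $|\nabla\eta| \leq C2^j/r$, whose support lies in $B^j$ at distance at least $2^{-j-4}r$ from $\partial B^j$. We apply Lemma~\ref{lem-Caccio} with $S=B^j$ and $l=l_j$.

For $x \in B^j$ and $y \notin B$, we have $|x-y| \sim |y-x_1|$ and $z(y)^{\gamma_0} \leq 2w_+(y)^\gamma$. If $C_0$ is large, \eqref{eq-absorption} shows that the contribution of these values $z(y)$ is absorbed by half of $\int Az\eta^q \dd x$. In the remaining terms $z \leq h$, and one of the two variables lies in $E_j$. Also,
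\begin{equation*}
\int_{B^j} G(|D^s\eta|)\frac{\mathrm{d}y}{|x-y|^n} + \int_{|y|>2^{-j-4}r} J(|y|) \dd y \leq C2^{jq}G(r^{-s}) \quad\text{for } x \in B^j.
\end{equation*}
Therefore
\begin{equation}\label{eq-level}
C_0h^\gamma G(r^{-s}) \int_{B^{j+1}} z \dd x + \iint_{B^{j+1}\times B^{j+1}} Z^2G(|D^sz|) \dd\nu \leq C2^{jq}h^{1+\gamma_0}G(r^{-s})r^nY_j.
\end{equation}
Since $z \geq 2^{-j-2}h$ on $E_{j+1}$, the first term yields
\begin{equation}\label{eq-rec1}
Y_{j+1} \leq C^{j+1}C_0^{-1}h^{\gamma_0-\gamma}\,Y_j.
\end{equation}
We claim that the second term yields
\begin{equation}\label{eq-rec2}
Y_{j+1} \leq C^{j+1}h^{-q-1}\,Y_j^{1+sp/n}.
\end{equation}
This is trivial if $Y_j=0$ or if $Y_j$ exceeds a small dimensional constant. Otherwise we can choose $\rho \sim Y_j^{1/n}r$ with $\rho \leq r$ such that $|B_\rho(x)\cap B^{j+1}\setminus E_j| \geq c\rho^n$ for all $x \in B^{j+1}$. As $z=0$ on $B^{j+1}\setminus E_j$, the second term in \eqref{eq-level} is at least
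\begin{equation*}
(2^{-j-2}h)^{2+q}\int_{E_{j+1}}\int_{B^{j+1}\setminus E_j} J(|x-y|)\dd y\dd x \geq c\,(2^{-j}h)^{2+q}\,r^nY_{j+1}\,G(\rho^{-s}).
\end{equation*}
Now \eqref{eq-rec2} follows from $G(\rho^{-s}) \geq cY_j^{-sp/n}G(r^{-s})$.

Define $\theta \in (0,1)$ by $(1-\theta)(\gamma_0-\gamma)=\theta(q+1)$. The weighted geometric mean of \eqref{eq-rec1} and \eqref{eq-rec2} no longer contains $h$:
\begin{equation*}
Y_{j+1} \leq C_0^{\theta-1}C^{j+1}\,Y_j^{1+\theta sp/n}.
\end{equation*}
Since $Y_0 \leq |B_1|$, the usual iteration lemma gives $Y_j \to 0$ if $C_0$ is large enough.
\end{proof}

Repeating this estimate in smaller and smaller balls makes $w_+$ vanish.

\begin{lemma}\label{lem-dead-core}
There is a constant $C_1$ with the following property. Let $B=B_R(x_0)$ be admissible and let $0<h\leq1$. If $w \leq h$ a.e.\ in $\Rn$ and $f \geq C_1h^\gamma G(R^{-s})$ in $B$, then $w \leq 0$ a.e.\ in $\frac12B$.
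\end{lemma}

\begin{proof}
Let $r_j=c_0R\,2^{-j\gamma/(2sq)}$, where $c_0$ is chosen so that $\sum_{j\geq0}r_j=R/2$. Put $R_0=R$, $R_{j+1}=R_j-r_j$, and $h_j=2^{-j}h$. We show by induction that $w \leq h_j$ a.e.\ in $B_{R_j}(x_0)$.

Assume this up to the index $j$, and let $x_1 \in B_{R_{j+1}}(x_0)$. The ball $B_{r_j}(x_1)$ is admissible and lies in $B_{R_j}(x_0)$. For $i \leq j$, points outside $B_{R_i}(x_0)$ have distance at least $r_i$ from $x_1$. Splitting $\Rn$ along the spheres of radii $R_i$ and using \eqref{eq-J}, we get
\begin{align*}
h_j^\gamma G(r_j^{-s})+\int_{B_{r_j}(x_1)^c} w_+^\gamma\, J(|y-x_1|)\dd y &\leq C\sum_{i=0}^j h_i^\gamma G(r_i^{-s}) \\
&\leq Ch^\gamma G(R^{-s})\sum_{i=0}^\infty 2^{-i\gamma/2}.
\end{align*}
If $C_1$ is large, Lemma~\ref{lem-growth} gives $w \leq h_{j+1}$ a.e.\ near $x_1$. This completes the induction.
\end{proof}

\subsection{Weak Harnack inequality}

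\begin{proof}[Proof of Theorem~\ref{thm-WHI}]
After dividing by $8$, we may assume that $|u|,|v| \leq 1/8$. Let $m=\essinf_{B_{R/2}}(v-u)$ and $2m<h<3/4$. The pair $(u+h,v)$ satisfies \eqref{eq-standing} with $D=B_{3R/2}$ and $f=0$. The ball $B_R$ is admissible, and $w=u+h-v \leq h$ in $B_R$. The conclusion of Lemma~\ref{lem-growth} fails because $m<h/2$, so \eqref{eq-absorption} fails at some $x \in B_R$. Since $|x-y| \leq R+|y-x_0|$ and $w_+ \leq h+(v-u)_-$, this gives
\begin{equation*}
\int (v-u-h)_+^\beta \dd\sigma_R \leq Ch^\gamma+C\int (v-u)_-^\gamma \dd\sigma_R.
\end{equation*}
The total mass of $\sigma_R$ is bounded and $h^\beta \leq h^\gamma$. Hence we may replace $(v-u-h)_+$ by $(v-u)_+$ on the left. Finally, let $h \searrow 2m$.
\end{proof}

The following known consequence lets us pass from inequalities a.e.\ to inequalities everywhere.

\begin{corollary}\label{cor-Lebesgue}
Every point of $\Omega$ is a Lebesgue point of every bounded superharmonic function in $\Omega$.
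\end{corollary}

\begin{proof}
Let $v$ be superharmonic with $|v| \leq 1$, and let $m(R)=\essinf_{B_R(x_0)}v$. By (F2), $m(R) \nearrow v(x_0)$ as $R \to 0$. Apply Theorem~\ref{thm-WHI} with $u \equiv m(R)$. For fixed $\rho>0$, we have $(v-m(R))_- \leq v(x_0)-m(\rho)$ a.e.\ in $B_\rho(x_0)$, and $\sigma_R(B_\rho(x_0)^c) \to 0$. So the right-hand side tends to zero, and so does the mean of $(v-m(R))^\beta$ over $B_R(x_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison principle}\label{sec-comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To a ball $B=B_r(\xi)$ with $\xi \in \partial\Omega$ we attach the bounded positive function
\begin{equation*}
a_B(x)=G(r^{-s})\chi_{5B}(x)+\chi_{(4B)^c}(x)\int_{3B\cap\Omega}J(|x-y|)\dd y.
\end{equation*}
The integral extends only over $\Omega$. This is what allows $\partial\Omega$ to have positive measure.

\subsection{Lowering the data in one ball}

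\begin{lemma}\label{lem-one-ball}
There is a constant $C_2$ with the following property. Let $D \Subset \Omega$ be open, let $B=B_r(\xi)$ with $\xi \in \partial\Omega$, and let $0<h\leq1$. Suppose that $u,v \in V(D)$ satisfy \eqref{eq-standing} with $f=C_2h^\gamma a_B$, and that
\begin{equation*}
u-v=w_0+w_1, \qquad w_0 \in V_0(D), \qquad 0 \leq w_1 \leq h\chi_{2B\cap\Omega}.
\end{equation*}
Then $u \leq v$ a.e.\ outside $3B$.
\end{lemma}

\begin{proof}
Let $w=u-v$. Since $(w-h)_+ \leq |w_0|$, (F3) gives $w \leq h$. Also $w=0$ a.e.\ in $\Omega^c$, so $w_+ \leq h\chi_\Omega$ a.e.

Every Lipschitz function $\eta$ with $0\leq\eta\leq1$ that vanishes in $2B$ is admissible, because $w_+\eta \leq |w_0|$. If $3r \leq |x_0-\xi| \leq 4r$, then $B_r(x_0) \subset 5B\setminus2B$. For $C_2 \geq C_1$, Lemma~\ref{lem-dead-core} applies in this ball. Thus $w_+=0$ a.e.\ in $4B\setminus3B$.

It follows that $\varphi=w_+\chi_{(3B)^c}$ equals $w_+\eta$ for a Lipschitz cut-off function $\eta$ that vanishes in $3B$ and equals one outside $4B$. So $\varphi \in V_0(D)$, and we may use it as a test function. The product $(g(D^su)-g(D^sv))D^s\varphi$ is nonnegative if $x,y \notin 3B$, and it vanishes if $x,y \in 3B$. If $y \in 3B$ and $\varphi(x)>0$, then $x \notin 4B$ and $w(x)-w(y) \geq -h\chi_\Omega(y)$. By Lemma~\ref{lem-ineq1} and \eqref{eq-J}, we obtain
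\begin{align*}
C_2h^\gamma\int a_B\varphi \dd x &\leq \EE(v,\varphi)-\EE(u,\varphi) \\
&\leq Ch^\gamma\int_{(4B)^c}\varphi(x)\int_{3B\cap\Omega}J(|x-y|)\dd y\dd x \leq Ch^\gamma\int a_B\varphi\dd x.
\end{align*}
If $C_2>C$, this forces $\varphi=0$ a.e.
\end{proof}

\subsection{A covering lemma}

\begin{lemma}\label{lem-covering}
Let $F \subset \partial\Omega\setminus\partial_1\Omega$ be compact, and let $\tau, r_* \in (0,1)$. There are finitely many balls $B^1,\dots,B^I$, with centers in $F$ and radii less than $r_*$, and numbers $h_1,\dots,h_I \in (0,1]$, such that
\begin{gather}
\sum_{i=1}^I h_i\chi_{B^i} \geq 1 \quad\text{in a neighborhood of } F, \label{eq-cover1}\\
\sum_{i=1}^I h_i^\gamma a_{B^i}(x) \leq \tau\int_{\Omega^c}J(|x-y|)\dd y \quad\text{for all } x \in \Omega. \label{eq-cover2}
\end{gather}
\end{lemma}

\begin{proof}
Write $E=\Omega^c$, and denote the center and the radius of a ball $B$ by $\xi_B$ and $r_B$.

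\emph{Step 1: choice of scales.} Let $L_\rho=\{x\in\Omega:\dist(x,\partial\Omega)<3\rho\}$, so that $|L_\rho| \to 0$ as $\rho \to 0$. Consider a family $\mathcal{B}$ of balls with centers on $\partial\Omega$ and radii less than $\rho \leq 1$, such that the balls $\frac15B$ are disjoint. Let $\mathcal{M}$ be the Hardy--Littlewood maximal operator. Its boundedness on $L^2$ gives
\begin{equation}\label{eq-maximal}
\sum_{B\in\mathcal{B}}|3B\cap\Omega| \leq C\sum_{B\in\mathcal{B}}\int_{\frac15B}\mathcal{M}\chi_{L_\rho}\dd x \leq C_\Omega|L_\rho|^{1/2},
\end{equation}
where $C_\Omega$ depends only on $n$ and $\Omega$. Put $\rho_1=r_*$, and for $m \geq 2$ choose $\rho_m \leq \rho_{m-1}/2$ so small that
\begin{equation}\label{eq-scales}
C_\Omega|L_{\rho_m}|^{1/2} \leq 2^{-m}\rho_{m-1}^n.
\end{equation}

\emph{Step 2: choice of balls.} For $j,m \geq 1$, consider all balls $B$ with
\begin{equation*}
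\xi_B \in F, \qquad \rho_{m+1} \leq r_B<\rho_m, \qquad |E\cap\tfrac15B| \geq r_B^n/j.
\end{equation*}
By the Vitali covering lemma, there is a subfamily $\mathcal{B}_{j,m}$ that covers the centers of all these balls, and for which the balls $\frac15B$ are disjoint. The set $E$ has positive upper density at each $\xi \in F$. Hence
\begin{equation}\label{eq-often}
\text{for each } \xi \in F \text{ there is } j \text{ such that } \mathcal{B}_{j,m} \text{ covers } \xi \text{ for infinitely many } m.
\end{equation}

\emph{Step 3: the sum of the sources.} Fix $j$ and $x \in \Omega$, and put $\mathcal{B}_j=\bigcup_m\mathcal{B}_{j,m}$. We claim that
\begin{equation}\label{eq-sum-j}
\sum_{B\in\mathcal{B}_j}a_B(x) \leq Cj\int_EJ(|x-y|)\dd y.
\end{equation}
By disjointness, for every $m$ and $R$,
\begin{equation}\label{eq-block}
\sum_{B\in\mathcal{B}_{j,m},\ B\subset B_R(x)}r_B^n \leq j|E\cap B_R(x)|.
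\end{equation}
Next we show that
\begin{equation}\label{eq-all-blocks}
\sum_{B\in\mathcal{B}_j,\ B\subset B_R(x)}|3B\cap\Omega| \leq Cj|E\cap B_R(x)|.
\end{equation}
Let $m_0$ be the smallest index $m$ that occurs in this sum. The terms with $m=m_0$ and $m=m_0+1$ are controlled by \eqref{eq-block}. By \eqref{eq-maximal} and \eqref{eq-scales}, the terms with $m \geq m_0+2$ add up to at most $\rho_{m_0+1}^n$. This is at most $j|E\cap B_R(x)|$, by \eqref{eq-block} with $m=m_0$. So \eqref{eq-all-blocks} holds.

Let $R$ range over the integer powers of $2$. The balls with $x \in 5B$ and $R/2 \leq r_B<R$ lie in $B_{6R}(x)$ and belong to at most two of the families $\mathcal{B}_{j,m}$. Since $G(r_B^{-s})=r_B^nJ(r_B)$, \eqref{eq-block} shows that their first terms in $a_B(x)$ add up to at most $CjJ(R)|E\cap B_{6R}(x)|$. The balls with $x \notin 4B$ and $R/2 \leq |x-\xi_B|<R$ lie in $B_{2R}(x)$, and $|x-y| \geq R/8$ for $y \in 3B$. By \eqref{eq-all-blocks}, their second terms obey the same bound. Finally, \eqref{eq-J} gives
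\begin{equation*}
\sum_RJ(R)|E\cap B_{6R}(x)|=\int_E\sum_{R>|x-y|/6}J(R)\dd y \leq C\int_EJ(|x-y|)\dd y,
\end{equation*}
which proves \eqref{eq-sum-j}.

\emph{Step 4: conclusion.} We may assume that $C \geq 1$ in \eqref{eq-sum-j}. Give each ball of $\mathcal{B}_j$ the weight $h$ determined by $h^\gamma=\tau2^{-j}/(Cj)$. Then \eqref{eq-cover2} holds for the disjoint union of all the families $\mathcal{B}_j$. By \eqref{eq-often}, the corresponding sum in \eqref{eq-cover1} is infinite at every point of $F$. The balls are open and $F$ is compact, so a finite subfamily satisfies \eqref{eq-cover1}.
\end{proof}

\subsection{Proof of the comparison principle}

We prove a slightly more general statement, which is also needed in Section~\ref{sec-Perron}.

\begin{proposition}\label{prop-comparison}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution in $\Omega$, with $u \leq v$ a.e.\ in $\Omega^c$. Suppose that there are nonnegative functions $\psi$, with $\|\psi\|$ arbitrarily small, such that
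\begin{equation}\label{eq-psi}
\esslimsup_{\Omega\ni x\to\xi}\,(u-v-\psi)(x) \leq 0 \quad\text{for every } \xi \in \partial_1\Omega.
\end{equation}
Then $u \leq v$ a.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $|u|,|v| \leq 1/8$. Fix $\eps \in (0,1/4)$, a compact set $K \subset \Omega$, and a function $\psi$ as in \eqref{eq-psi}. Put $v_\eps=v+\eps\chi_\Omega$. The differences of $v_\eps$ and $v$ agree except on pairs with exactly one point in $\Omega$. Hence Lemma~\ref{lem-ineq1} and \eqref{eq-J} give
\begin{equation}\label{eq-v-eps}
\LL v_\eps \geq c_1\eps^\beta\int_{\Omega^c}J(|x-y|)\dd y \quad\text{in } \Omega.
\end{equation}

\emph{Step 1: the balls.} There is an open set $O_1 \supset \partial_1\Omega$ such that $u-v \leq \psi+\eps/2$ a.e.\ in $O_1\cap\Omega$. We apply Lemma~\ref{lem-covering} to $F=\partial\Omega\setminus O_1$, with $C_2\tau \leq c_1\eps^\beta$ and $3r_*<\dist(K,\partial\Omega)$. Let $O_2$ be the open neighborhood of $F$ in \eqref{eq-cover1}. The set $\Omega\setminus(O_1\cup O_2)$ is a compact subset of $\Omega$. Choose an open set $D \Subset \Omega$ that contains both this set and $K$.

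Take Lipschitz functions $\zeta_i$ with $\chi_{B^i} \leq \zeta_i \leq \chi_{2B^i}$, and for $0 \leq i \leq I$ define
\begin{equation*}
\pi_i=\chi_\Omega\min\bigg\{\sum_{j=1}^ih_j\zeta_j,\ \frac14\bigg\}, \qquad f_i=C_2\sum_{j=1}^ih_j^\gamma a_{B^j}.
\end{equation*}
Then $\pi_i \in V(D)$ and $0 \leq \pi_i-\pi_{i-1} \leq h_i\chi_{2B^i\cap\Omega}$. By \eqref{eq-cover2} and \eqref{eq-v-eps}, $0 \leq f_i \leq \LL v_\eps$ in $D$.

\emph{Step 2: one ball at a time.} Put $u_0=u$. For $1 \leq i \leq I$, let $u_i$ be the solution of
\begin{equation*}
\LL u_i=f_i \text{ in } D, \qquad u_i-(u-\pi_i) \in V_0(D).
\end{equation*}
By (F3), $-3/8 \leq u_i \leq v_\eps+1/4$, so $|u_i| \leq 1$. Moreover,
\begin{equation*}
\LL u_i \geq 0 \quad\text{and}\quad \LL u_{i-1} \leq \LL u_i-C_2h_i^\gamma a_{B^i} \quad\text{in } D.
\end{equation*}
Lemma~\ref{lem-one-ball}, with $w_1=\pi_i-\pi_{i-1}$, shows that $u_{i-1} \leq u_i$ a.e.\ outside $3B^i$. None of the balls $3B^i$ meets $K$, so
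\begin{equation}\label{eq-uI}
u \leq u_I \quad\text{a.e.\ in } K.
\end{equation}

\emph{Step 3: comparison of $u_I$ with $v_\eps$.} This pair satisfies \eqref{eq-standing} with $f=0$. We claim that $\eta=(1-2\psi/\eps)_+$ is admissible for it. Indeed, $u-\pi_I-v_\eps \leq 0$ a.e.\ in $\Omega^c$ by assumption. The same inequality holds in $O_2\cap\Omega$, where $\pi_I=1/4$, and a.e.\ in $O_1\cap\Omega\cap\{\eta>0\}$, where $\psi<\eps/2$. So $(u-\pi_I-v_\eps)_+\eta$ vanishes outside a compact subset of $D$. The claim follows from
\begin{equation*}
(u_I-v_\eps)_+\eta \leq |u_I-(u-\pi_I)|+(u-\pi_I-v_\eps)_+\eta.
\end{equation*}

Apply Lemma~\ref{lem-Caccio} with $S=\Rn$ and $z=(u_I-v_\eps)_+$. On its left-hand side we keep only the pairs with $x \in K$ and $y$ in a fixed ball disjoint from $\overline\Omega$, where $z(y)=0$. With \eqref{eq-uI} we obtain
\begin{equation*}
\int_K(u-v-\eps)_+^{q+2}\,\eta^q\dd x \leq C\iint G(|D^s\eta|)\dd\nu \leq C\eps^{-q}\iint G(|D^s\psi|)\dd\nu.
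\end{equation*}
Here $C$ depends also on $\Omega$ and $G$, but not on $\psi$, $D$, or the balls. As $\|\psi\| \to 0$, the right-hand side tends to zero and $\eta \to 1$ in measure. Thus $u \leq v+\eps$ a.e.\ in $K$. Since $\eps$ and $K$ were arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comparison}]
Choose $M$ with $u \leq M$ and $v \geq -M$. Replacing $u$ by $\max\{u,-M\}$ and $v$ by $\min\{v,M\}$ preserves the hypotheses, so we may assume that $|u|,|v| \leq M$. By (F2), $u$ is a subsolution and $v$ is a supersolution. Condition \eqref{eq-psi} holds for any $\psi \geq 0$ with $\psi \geq 2M$ near the exceptional set, and $\|\psi\|$ can be taken arbitrarily small. Proposition~\ref{prop-comparison} gives $u \leq v$ a.e., and Corollary~\ref{cor-Lebesgue} gives it everywhere in $\Omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perron solutions}\label{sec-Perron}
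%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f:\Omega^c\to\R$ be bounded. By scaling we assume that $|f| \leq 1/2$. Theorem~\ref{thm-comparison} shows that $\lP f \leq \uP f$. It also shows, after truncation, that in both Perron classes it is enough to consider functions with values in $[-1/2,1/2]$.

\subsection{Construction of upper functions}

Define
\begin{equation*}
\phi_j(x)=\max\Big\{-\tfrac12,\ \sup_{y\in\Omega^c}\big(f(y)-j|x-y|\big)\Big\}, \qquad x \in \Rn.
\end{equation*}
These functions are Lipschitz, they decrease in $j$, and $|\phi_j| \leq 1/2$. Moreover, $\phi_j \geq f$ in $\Omega^c$, and $\phi_j(\xi) \to f(\xi)$ at each point $\xi$ where $f$ is continuous.

\begin{lemma}\label{lem-upper}
If $f$ is measurable, then there is a harmonic function $\overline U$ in $\Omega$ such that $|\overline U| \leq 1/2$, $\overline U=f$ in $\Omega^c$, and $\uP f \leq \overline U$ in $\Omega$. Moreover, for every $j$ there is $y_j \in V_0(\Omega)$ with $\overline U \leq \phi_j+y_j$ a.e.\ in $\Omega$.
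\end{lemma}

\begin{proof}
Let $D_1 \Subset D_2 \Subset \cdots$ be open sets with union $\Omega$. Put
\begin{equation*}
\Psi_j=\begin{cases}\phi_j&\text{in }\Omega\setminus D_j,\\-\infty&\text{in }D_j,\end{cases} \qquad \vartheta_j=\begin{cases}\phi_j&\text{in }\Omega,\\f&\text{in }\Omega^c.\end{cases}
\end{equation*}
For $m>j$ we have $\vartheta_j \in V(D_m)$. Let $U_{j,m}$ solve the obstacle problem in $D_m$ with obstacle $\Psi_j$ and data $\vartheta_j$. Let $W_j$ solve the obstacle problem in $\Omega$ with obstacle $\Psi_j$ and data $\phi_j$, and put $y_j=W_j-\phi_j \in V_0(\Omega)$.

Both $U_{j,m+1}$ and $W_j$ are at least $\vartheta_j$ outside $D_j$. Also, $\Psi_i \leq \Psi_j$ and $\vartheta_i \leq \vartheta_j$ for $i \geq j$. Hence (F3) and the minimality property in (F4) give
\begin{equation*}
-\tfrac12 \leq U_{j,m} \leq U_{j,m+1} \leq \tfrac12, \qquad U_{i,m} \leq W_j \quad\text{for } m>i \geq j.
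\end{equation*}
By (F5), $U_j=\lim_mU_{j,m}$ is a supersolution in $\Omega$ and a solution in $D_j$. We take its superharmonic representative and set it equal to $f$ in $\Omega^c$. It satisfies $U_j \geq \phi_j$ in $\Omega\setminus\overline{D_j}$, so it belongs to the upper class of $f$.

By (F1) and (F5), a subsequence of $(U_j)$ converges locally uniformly in $\Omega$ to a harmonic function $\overline U$ with $\overline U=f$ in $\Omega^c$. It satisfies $\uP f \leq \overline U$, and $\overline U \leq W_j$ a.e.\ for every $j$.
\end{proof}

\subsection{Resolutivity}

\begin{proof}[Proof of Theorem~\ref{thm-resolutive}]
Suppose that $f$ is measurable. We apply Lemma~\ref{lem-upper} to $f$ and to $-f$, and mark the objects belonging to $-f$ with a prime. Put $\underline U=-\overline U{}'$. Then
\begin{equation}\label{eq-sandwich}
\underline U \leq \lP f \leq \uP f \leq \overline U \quad\text{in } \Omega,
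\end{equation}
and $\overline U-\underline U \leq \phi_j+\phi_j'+y_j+y_j'$ a.e.\ in $\Omega$ for every $j$.

Let $\delta>0$. Choose $\omega_j \in C_c^\infty(\Omega)$ with $\|y_j+y_j'-\omega_j\| \leq 2^{-j}\delta$. Choose $\psi_0 \geq 0$ with $\|\psi_0\| \leq \delta$ and $\psi_0 \geq 1$ near the set of points of $\partial_1\Omega$ at which $f$ is discontinuous. The function
\begin{equation*}
\psi=\psi_0+\sum_{j=1}^\infty|y_j+y_j'-\omega_j|
\end{equation*}
satisfies $\|\psi\| \leq 2\delta$. Since $\omega_j$ vanishes near $\partial\Omega$, we have
\begin{equation*}
\esslimsup_{\Omega\ni x\to\xi}\,(\overline U-\underline U-\psi)(x) \leq \phi_j(\xi)+\phi_j'(\xi) \quad\text{for all } \xi \in \partial\Omega \text{ and all } j.
\end{equation*}
The right-hand side tends to zero as $j\to\infty$ if $f$ is continuous at $\xi$. Near the other points of $\partial_1\Omega$ we have $\overline U-\underline U \leq 1 \leq \psi$. Proposition~\ref{prop-comparison} now gives $\overline U \leq \underline U$ in $\Omega$. By \eqref{eq-sandwich}, $f$ is resolutive and $Pf=\overline U$ is harmonic.

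Suppose next that $f$ is not measurable. Let $f^\sharp$ be its smallest measurable majorant and $f^\flat$ its largest measurable minorant, both defined up to null sets. Then $f^\sharp>f^\flat$ on a set of positive measure. Let $v$ belong to the upper class of $f$ and $-u$ to the upper class of $-f$, with $|u|,|v| \leq 1/2$. Then $u \leq v$ in $\Rn$, and $v-u \geq f^\sharp-f^\flat$ a.e.\ in $\Omega^c$. Fix $B_{2R}(x_0) \subset \Omega$. Theorem~\ref{thm-WHI} and Corollary~\ref{cor-Lebesgue} give
\begin{equation}\label{eq-gap}
(v(x_0)-u(x_0))^\gamma \geq c\int_{\Omega^c}(f^\sharp-f^\flat)^\beta\dd\sigma_R>0.
\end{equation}
The bound does not depend on $u$ and $v$, so $\lP f(x_0)<\uP f(x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Brelot}]
Part (i) and the existence in (ii) follow from Theorem~\ref{thm-resolutive}. Uniqueness and monotonicity follow from Theorem~\ref{thm-comparison}, whose boundary hypothesis is now void. In (iii), (F1) and (F5) show that every subsequence of $(Pf_j)$ has a further subsequence that converges locally uniformly to a bounded harmonic function with exterior values $f$. By (ii), the limit is $Pf$. If $|E|=0$, then $P\chi_E=0$ in $\Omega$ by (ii). If $E$ is not a null set, then the argument for \eqref{eq-gap}, with $u=0$, shows that $\uP\chi_E>0$ in $\Omega$.
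\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the density condition}\label{sec-sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section a \emph{figure} is a finite union of closed dyadic cubes, and $Q=(-1,2)^n$. If $X \subset Q$ is a figure, then $\partial_1(Q\setminus X)$ is empty, so Corollary~\ref{cor-Brelot} applies in $Q\setminus X$. We write $P_O$ for the Perron solution in an open set $O$.

We fix a figure $X \subset Q$, the set $O=Q\setminus X$, a point $x_0 \in O$, and a figure $K \subset X$. The next two lemmas show that $K$ can be perforated and thinned without much loss of harmonic measure. In both, $\ell$ is a small power of $2$.

\begin{lemma}\label{lem-perforate}
Let $\eta=2^{-nm}$ with $m \in \mathbb{N}$ large. Divide $K$ into dyadic cubes of side $\ell$, and take from each the lower left dyadic subcube of volume $\eta\ell^n$. Let $S$ be the union of these subcubes and $K'=\overline{K\setminus S}$. If $\ell$ is small enough, then
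\begin{equation*}
P_O\chi_{K'}(x_0) \geq P_O\chi_K(x_0)-C\eta^{1/\beta}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $v$ be the locally uniform limit in $O$ of $P_O\chi_{K'}$ along some sequence $\ell \to 0$. We have $\chi_S \to \eta\chi_K$ weakly$^*$ in $L^\infty$. By (F5), the equation passes to the limit, and the interaction of $x \in O$ with $y \in K$ becomes
\begin{equation*}
(1-\eta)\,g\Big(\frac{v(x)-1}{\rho}\Big)+\eta\,g\Big(\frac{v(x)}{\rho}\Big) \leq g\Big(\frac{v(x)-1}{\rho}\Big)+2\eta\,g(1/\rho), \qquad \rho=|x-y|^s.
\end{equation*}
By Lemma~\ref{lem-ineq1}, this is at most $g((v(x)-1+d)/\rho)$, where $d=C\eta^{1/\beta}$ and $d \leq 1$ for large $m$. So the function that equals $v$ in $O$, $1-d$ in $K$, and $0$ elsewhere is a supersolution in $O$. After adding $d$, it is at least $\chi_K$ in $O^c$. Theorem~\ref{thm-comparison} gives $v+d \geq P_O\chi_K$ in $O$. Since this holds for every subsequential limit $v$, the lemma follows with $2C$ in place of $C$.
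\end{proof}

\begin{lemma}\label{lem-thin}
Divide $K$ into dyadic cubes of side $\ell$, and keep from each only the lower left subcube of side $\ell/2$. Let $K_\ell$ be the union of these subcubes and $O_\ell=Q\setminus\big(K_\ell\cup\overline{X\setminus K}\big)$. Then
\begin{equation*}
\liminf_{\ell\to0}P_{O_\ell}\chi_{K_\ell}(x_0) \geq P_O\chi_K(x_0).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta \in C_c^\infty(\operatorname{int}K)$ with $0 \leq \zeta \leq 1$, and let $v_\ell \in \zeta+V_0(O_\ell)$ be harmonic in $O_\ell$. By Theorem~\ref{thm-comparison}, $0 \leq v_\ell \leq P_{O_\ell}\chi_{K_\ell}$. Testing with $v_\ell-\zeta$ shows that the energy of $v_\ell$ is bounded independently of $\ell$. Since $v_\ell-\zeta$ vanishes on a fraction $2^{-n}$ of each cube of side $\ell$ in $K$,
\begin{equation*}
\int_KG\Big(\frac{|v_\ell-\zeta|}{\ell^s}\Big)\dd x \leq C\iint G(|D^s(v_\ell-\zeta)|)\dd\nu \leq C(\zeta).
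\end{equation*}
So $v_\ell \to \zeta$ in $L^1(K)$. As $O \subset O_\ell$, it follows from (F1), (F5), and Corollary~\ref{cor-Brelot}~(ii) that $v_\ell(x_0) \to P_O\zeta(x_0)$. Finally, let $\zeta$ increase to $\chi_{\operatorname{int}K}$ and use Corollary~\ref{cor-Brelot}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $K_0=[0,1]^n$, $\Omega_0=Q\setminus K_0$, $u_0=P_{\Omega_0}\chi_{K_0}$, and $x_0 \in \Omega_0$. By Theorem~\ref{thm-WHI}, $u_0(x_0)>0$. Fix in advance numbers $\eta_j=2^{-nm_j}$, $j \geq 1$, with $\sum_j\eta_j^{1/\beta}$ small.

Given $K_{j-1}$ and $\Omega_{j-1}$, apply Lemma~\ref{lem-perforate} to $K_{j-1}$ with $\eta_j$ and a side length $\ell_j \leq \ell_{j-1}/2$, where $\ell_0=1$. This gives figures $S_j$ and $K_j'$. We take $\ell_j$ so small that also
\begin{equation}\label{eq-ell}
\delta(2\sqrt n\,\ell_j)\,|B_1| \leq c_n\eta_j\eta_{j+1},
\end{equation}
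with the dimensional constant $c_n$ appearing below. Then apply Lemma~\ref{lem-thin} to $K_j'$, with a much smaller side length, to get $K_j$. Put
\begin{equation*}
\Omega_j=Q\setminus(K_j\cup S_1\cup\dots\cup S_j), \qquad u_j=P_{\Omega_j}\chi_{K_j}.
\end{equation*}
The two lemmas let us arrange that $u_j(x_0) \geq u_{j-1}(x_0)-C\eta_j^{1/\beta}$. With $\sum_j\eta_j^{1/\beta}$ small enough, $u_j(x_0) \geq u_0(x_0)/2$ for all $j$.

The sets $K_j$ decrease to a compact set $K_\infty$, which is a null set because $|K_j| \leq 2^{-nj}$. The sets $\Omega_j$ increase to $\Omega=Q\setminus(K_\infty\cup\bigcup_jS_j)$, and $|\partial\Omega|=0$. By (F1) and (F5), a subsequence of $(u_j)$ converges to a harmonic function $u$ in $\Omega$ with $0 \leq u \leq 1$, $u(x_0)>0$, and $u=0$ a.e.\ in $\Omega^c$. This proves (ii).

At points of $\partial Q$ and of the sets $S_j$, the set $\Omega^c$ has positive lower density. So (i) holds there, and $\partial_1\Omega \subset K_\infty$. Let $\xi \in K_\infty$ and $2\sqrt n\,\ell_{j+1} \leq r<2\sqrt n\,\ell_j$ with $j \geq 1$. The point $\xi \in K_j$ lies in a cube of $K_j'$ of side $\eta_j^{1/n}\ell_j$, in which $K_j$ is a periodic array of density $2^{-n}$. Hence $|K_j\cap B_{r/2}(\xi)| \geq c_n\eta_jr^n$. Every dyadic cube of side $\ell_{j+1}$ in $K_j$ that meets $B_{r/2}(\xi)$ lies in $B_r(\xi)$, and $S_{j+1}$ fills a fraction $\eta_{j+1}$ of it. By \eqref{eq-ell},
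\begin{equation*}
|B_r(\xi)\setminus\Omega| \geq |B_r(\xi)\cap S_{j+1}| \geq c_n\eta_j\eta_{j+1}r^n \geq \delta(r)|B_r(\xi)|.
\end{equation*}
This proves (i).

Finally, let $sq<n$. A standard cut-off function at scale $r\leq 1$ has energy at most $Cr^{n-sq}$, so countable sets have capacity zero. Let $E$ be the intersection of $K_\infty$ with a Bernstein set. Then $E \subset \partial\Omega$ is a null set, and every compact subset of $E$ or of $K_\infty\setminus E$ is countable. Let $0<\eps<1$. If $v$ is in the upper class of $\chi_E$, then
\begin{equation*}
\Big\{\xi \in K_\infty:\liminf_{\Omega\ni x\to\xi}v(x) \leq 1-\eps\Big\}
\end{equation*}
is a compact subset of $K_\infty\setminus E$. Theorem~\ref{thm-comparison} therefore gives $u-\eps \leq v$ in $\Omega$. If $-v$ is in the upper class of $-\chi_E$, then the points of $\partial\Omega$ where $\limsup v \geq \eps$ form a compact subset of $E$, and Theorem~\ref{thm-comparison} gives $v \leq \eps$ in $\Omega$. Thus $\lP\chi_E(x_0) \leq 0<u(x_0) \leq \uP\chi_E(x_0)$, which proves (iii).
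\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic inequalities}\label{sec-appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here all constants depend only on $p$ and $q$.

\begin{lemma}\label{lem-ineq1}
Let $a,b \in \R$ and $\mu=|a|\vee|b|>0$. Then
\begin{equation}\label{eq-mono}
c\,\frac{g(\mu)}{\mu}|a-b| \leq |g(a)-g(b)| \leq C\,\frac{g(\mu)}{\mu}|a-b|.
\end{equation}
If $\mu \leq L$, then
\begin{equation}\label{eq-mono-L}
c\left(\frac{|a-b|}{L}\right)^\beta g(L) \leq |g(a)-g(b)| \leq C\left(\frac{|a-b|}{L}\right)^{\gamma_0}g(L).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $a=\mu$. If $b \leq 0$, then $g(a)-g(b) \sim g(\mu)$ and $a-b \sim \mu$. If $b=\theta a$ with $0<\theta\leq1$, then \eqref{eq-pq} gives
\begin{equation*}
(1-\theta^{p-1})g(a) \leq g(a)-g(b) \leq (1-\theta^{q-1})g(a),
\end{equation*}
and both factors are comparable to $1-\theta$. This proves \eqref{eq-mono}. For \eqref{eq-mono-L}, combine \eqref{eq-mono} with $(\mu/L)^\beta g(L) \leq g(\mu) \leq (\mu/L)^{\gamma_0}g(L)$ and $|a-b| \leq 2\mu$.
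\end{proof}

\begin{lemma}\label{lem-ineq2}
There is a constant $\kappa \in (0,1)$ with the following property. Let $|v| \leq 1$, $0 \leq z \leq 2$, and $0 \leq \eta \leq 1$. For $x \neq y$, put $b=D^sv$, $t=D^sz$, $Z=z(x)\vee z(y)$, and $N=\eta(x)\vee\eta(y)$. Then
\begin{multline*}
(g(b+t)-g(b))\,D^s(z\eta^q)-\kappa g(b)\,D^s(z^2(1-v)\eta^q) \\
\geq cZ^2N^qG(|t|)-CZ^{1+\gamma_0}G(|D^s\eta|).
\end{multline*}
\end{lemma}

\begin{proof}
Denote the left-hand side by $I$, and put $\mu=|b|+|t|$ and $e=|D^s\eta|$. We may assume that $\mu$, $Z$, and $N$ are positive and, by symmetry, that $\eta(x)=N$. Let $m=g(\mu)/\mu$ and $X=|t|+Z\mu$. By \eqref{eq-mono},
\begin{equation*}
(g(b+t)-g(b))\,t \geq c_0mt^2, \qquad |g(b+t)-g(b)| \leq Cm|t|, \qquad |g(b)| \leq m\mu.
\end{equation*}
For any function $\Phi$, we have $D^s(\Phi\eta^q)=N^qD^s\Phi+\Phi(y)D^s(\eta^q)$, and $|D^s(\eta^q)| \leq qN^{q-1}e$. Moreover,
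\begin{equation*}
D^s(z^2(1-v))=-\frac{z(x)^2+z(y)^2}{2}\,b+\Big(1-\frac{v(x)+v(y)}{2}\Big)D^s(z^2),
\end{equation*}
and the last term is at most $4Z|t|$ in absolute value. It follows that
\begin{equation}\label{eq-I}
I \geq N^q\Big[c_0mt^2+\frac\kappa2Z^2g(b)b-4\kappa m\mu Z|t|\Big]-CmXZN^{q-1}e.
\end{equation}
Distinguishing the cases $|t| \geq |b|$ and $|t|<|b|$, we see that $mZ^2\mu^2 \leq C(mt^2+Z^2g(b)b)$. Also,
\begin{equation*}
4\kappa m\mu Z|t| \leq \frac{c_0}4mt^2+\frac{16\kappa^2}{c_0}mZ^2\mu^2.
\end{equation*}
Hence we can fix $\kappa$ so small that the bracket in \eqref{eq-I} is at least $2c\,mX^2$.

Let $\theta \in (0,1)$ be small. If $Ze \leq \theta NX$, then the last term in \eqref{eq-I} is at most $c\,mX^2N^q$ in absolute value. Otherwise $X<Z\lambda$, where $\lambda=e/(\theta N)$. Then $\mu<\lambda$, and since $X \leq 3\mu$,
\begin{equation*}
mX=g(\mu)\frac X\mu \leq 3\Big(\frac\mu\lambda\Big)^{\gamma_0}g(\lambda)\Big(\frac X\mu\Big)^{\gamma_0} \leq 3Z^{\gamma_0}g(\lambda) \leq 3Z^{\gamma_0}(\theta N)^{1-q}g(e).
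\end{equation*}
In this case the last term in \eqref{eq-I} is at most $CZ^{1+\gamma_0}G(e)$ in absolute value. In both cases,
\begin{equation*}
I \geq c\,mX^2N^q-CZ^{1+\gamma_0}G(e).
\end{equation*}
The lemma follows because $mX^2 \geq Z^2\mu g(\mu) \geq Z^2G(|t|)$.
\end{proof}

\end{document}
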